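# How many $\ell_q$-norms of a random point in an $\ell_p^n$-ball are jointly Gaussian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko, Prochno and Thäle proved that any fixed finite family of $\ell_q$-norms, $q\ne p$, of a random point in the $\ell_p^n$-ball is asymptotically Gaussian. We let the family depend on $n$ arbitrarily, with no separation between the exponents, and determine when their theorem holds in total variation. The criterion is necessary and sufficient up to one constant factor. For exponents of size $o(\sqrt{\log n})$ it is a sharp threshold with explicit constant. The largest number of norms for which the theorem can hold is of order $(\log n)^{3/2}$.

## 1. Results

Fix $1\le p<\infty$. Let $Z$ be uniform on the unit ball of $\ell_p^n$ (the *ball case*), or distributed by the cone measure on its boundary (the *cone case*). Let $Q\subset[1,\infty)\setminus\{p\}$ be a set of $d\ge 1$ exponents. Put
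$$m(z)=\frac{\Gamma((z+1)/p)}{\Gamma(1/p)},\qquad Y_q=\frac{n^{1/p-1/q}\|Z\|_q}{p^{1/p}m(q)^{1/q}},\qquad T=\sqrt n\,(Y_q-1)_{q\in Q}.$$
Let $N$ be the centered Gaussian vector with covariance
$$\Sigma_{qq'}=\frac1{qq'}\Big(\frac{m(q+q')}{m(q)m(q')}-1\Big)-\frac1p .$$

### Previous results

Theorem 1.1(a) of Kabluchko, Prochno and Thäle [1] states that $T\to N$ in distribution for fixed $Q$. It extends Schmuckenschläger's theorem for $d=1$ [2]. Part (b) gives an exponential limit for $q=p$. The strongest related results I know are the following.

- More general radial distributions are treated in [3, 4], for fixed exponents.
- Johnston and Prochno [5, Theorem C] proved the Kolmogorov bound $C_{p,q}\log n/\sqrt n$ for one fixed $q$. For fixed $Q$, rates of order $n^{-1/2}$ can also be obtained from the general theory of smooth statistics [6, 7].
- For one norm of an i.i.d. sample with a growing exponent, the Gaussian and non-Gaussian regimes are described in [8, 9, 10].

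These results do not determine which growing families are Gaussian. The difficulty is that $\Sigma$ can be arbitrarily close to singular, so a small error in the delta method need not be negligible.

### New results

Write $\Delta_n(Q)=d_{TV}(T,N)$, the supremum of $|\mathbb P(T\in\cdot)-\mathbb P(N\in\cdot)|$ over Borel sets. Define
$$A=\sum_{q\in Q}\frac4{2q+1},\qquad B=2\sum_{q\in Q}\log\frac{q+p+1}{|q-p|},\qquad H=\max Q+\Big(\sum_{q\in Q}q\Big)^{1/2}.$$
In the cone case, set $B=0$ instead.

**Theorem 1.** There is $C_p$ such that for each $\varepsilon\in(0,1)$ there are $c_0>0$ and $n_0$, depending only on $p$ and $\varepsilon$, with the following properties.

**(i)** If $n\ge n_0$, $\max(A,B)\le(1-\varepsilon)\log n$ and $H\le c_0\log n$, then $\Delta_n(Q)\le n^{-c_0}$.

**(ii)** If $\max(A,B)\ge(1+\varepsilon)\log n$ or $H\ge C_p\log n$, then $\Delta_n(Q)=1-o(1)$ as $n\to\infty$, uniformly in $Q$.

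**(iii)** For all $n$ and $Q$, we have $\Delta_n(Q)\le\big(e^{A+C_pH}+C_pe^{B/2}\big)/\sqrt n$.

**(iv)** In the ball case, assume the hypotheses of (i) except the one on $B$. Then $d_{TV}(T,\,N-n^{-1/2}\mathcal E\mathbf 1)\le n^{-c_0}$. Here $\mathbf 1=(1,\dots,1)$, and $\mathcal E$ is a standard exponential variable independent of $N$.

The quantities $A$, $H$ and $B$ measure the influence of the smallest coordinates, the largest coordinates and the radius of $Z$, respectively. Part (iv) interpolates between parts (a) and (b) of [1, Theorem 1.1].

**Corollary 2 (sharp threshold).** Suppose $\max Q_n=o(\sqrt{\log n})$. Then $\Delta_n(Q_n)\to0$ if $\limsup\max(A,B)/\log n<1$, and $\Delta_n(Q_n)\to1$ if $\liminf\max(A,B)/\log n>1$.

For example, take $d$ equally spaced exponents in $[3,4]$. On the Euclidean sphere the threshold is $d\sim\log n/(2\log\frac97)\approx1.99\log n$. In the Euclidean ball it is $d\approx0.34\log n$.

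**Corollary 3.** There are sets $Q_n$ with $|Q_n|\ge c(\log n)^{3/2}$ and $\Delta_n(Q_n)\to0$. Every sequence with $|Q_n|\ge C(\log n)^{3/2}$ has $\Delta_n(Q_n)\to1$. The constants $c,C>0$ depend only on $p$.

Parts (i) and (iii) and Corollary 2 also hold for the cube $p=\infty$ (Section 7). I do not determine the sharp constant in the condition on $H$.

## 2. Notation

Let $\ell=\log n$. Constants $C,c>0$ depend on $p$ and, from Section 4 on, possibly on $\varepsilon$. They never depend on $Q$, $n$ or $c_0$. Put $D=d+1$. Then $H\ge2$, $D\le H^2$ and $A\le\frac43H^2$. We absorb constants and powers of $H$ into factors $e^{CH}$.

Let $X,X_1,\dots,X_n$ be independent with law $\nu(dx)=\kappa e^{-x^p}dx$ on $(0,\infty)$, so that $\mathbb EX^z=m(z)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\nu)$. Put
$$M(q)=\frac1{n\,m(q)}\sum_{j=1}^nX_j^q.$$
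By the Schechtman–Zinn representation [11] we may take
$$Y=\rho Y^\circ,\qquad Y^\circ_q=M(q)^{1/q}M(p)^{-1/p}.$$
Here $\rho=1$ in the cone case, and $\rho=U^{1/n}$ with $U$ uniform on $[0,1]$ in the ball case. The variables $\rho$, $Y^\circ$ and $M(p)$ are independent, and $nM(p)/p$ has the Gamma$(n/p)$ law.

Let $f_q(x)=(x^q/m(q)-1)/q$. Since $\langle f_q,f_p\rangle=1/p$ for all $q>0$,
$$f_q-f_p\perp f_p,\qquad \Sigma_{qq'}=\langle f_q-f_p,f_{q'}-f_p\rangle=\langle f_q,f_{q'}\rangle-1/p.\tag{1}$$
In particular $\Sigma$ is invertible.

Let $\Lambda=Q\cup\{0,p\}$, $s_q=q+\frac12$, and $V=\operatorname{span}\{x^q:q\in\Lambda\}$. Let $V_0\subset V$ be the subspace of mean-zero functions, with orthonormal basis $\phi=(\phi_1,\dots,\phi_D)$. Put $W=n^{-1/2}\sum_j\phi(X_j)$, and let $G$ be a standard Gaussian vector in $\mathbb R^D$.

We use the classical correspondence between Müntz spaces and Hardy spaces, for which see [12, 13]. The Hardy space $\mathcal H^2$ of the right half-plane has squared norm $\frac1{2\pi}\int|F(iy)|^2dy$.

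## 3. Estimates for Müntz polynomials

Put $a=H^{1/p}$ and $r=2pH$, so that $r\ge2s_q$ for $q\in\Lambda$. For $0<\sigma\le\frac14$, let $\mathcal D_\sigma\subset\mathbb C$ be the closed disc with diameter $[\sigma-\frac12,r-\frac12]$, and put $A_\sigma=A/(1-4\sigma^2)$.

**Lemma 4.** If $f=\sum_{q\in\Lambda}c_qx^q$ and $F$ is holomorphic near $\mathcal D_\sigma$, then
$$\Big|\sum_qc_qF(q)\Big|\le\sigma^{-1/2}e^{CH+\sigma A_\sigma}\|f\|\sup_{z\in\mathcal D_\sigma}|a^{-z}F(z)|.$$

*Proof.* Let $\Phi(w)=\sum c_qa^q/(w-s_q)$. The residue theorem gives
$$\sum c_qF(q)=\frac1{2\pi i}\oint_{\partial\mathcal D_\sigma}\Phi(z+\tfrac12)\,a^{-z}F(z)\,dz.$$
Moreover,
$$\frac1{2\pi}\int|\Phi(iy)|^2dy=\sum_{q,q'}\frac{c_qc_{q'}a^{q+q'}}{s_q+s_{q'}}=\int_0^1f(ax)^2dx\le Ce^H\|f\|^2.$$
The function $\Phi(w)\prod_q\frac{w-s_q}{w+s_q}$ lies in $\mathcal H^2$ and has this same squared norm. Hence, for $\Re w\ge\sigma$,
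$$|\Phi(w)|\le C\sigma^{-1/2}e^{H/2}\|f\|\prod_{q\in\Lambda}\Big|\frac{w+s_q}{w-s_q}\Big|.$$

Each Möbius factor maps the circle with diameter $[\sigma,r]$ to a circle symmetric about $\mathbb R$. Its modulus on that circle is therefore largest at $w=\sigma$ or at $w=r$. Since $\log\frac{1+u}{1-u}\le\frac{2u}{1-u^2}$, the logarithm of the product is at most
$$\frac{\sigma}{1-4\sigma^2}\sum_{q\in\Lambda}\frac2{s_q}+\frac3r\sum_{q\in\Lambda}s_q\le\sigma A_\sigma+CH.$$
The contour has length at most $CH$. ∎

For $z\in\mathcal D_\sigma$ and $x>0$,
$$(x/a)^{\Re z}\le(x/a)^{\sigma-1/2}\max(1,x^p/H)^{2H}\le e^{CH}x^{\sigma-1/2}e^{x^p/8}.\tag{2}$$
Apply Lemma 4 to $F(z)=x^z$, $zx^z$ and $z(z-1)x^z$. For $f\in V$ and $k=0,1,2$ we obtain
$$x^k|f^{(k)}(x)|\le\sigma^{-1/2}e^{CH+\sigma A_\sigma}x^{\sigma-1/2}e^{x^p/8}\|f\|.\tag{3}$$
The choice $\sigma=H^{-2}$ gives
$$x^k|f^{(k)}(x)|\le e^{CH}x^{-1/2}e^{x^p/6}\|f\|.\tag{4}$$
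Consequently there is $b=(CH)^{1/p}\ge1$ such that
$$\int_b^\infty f^2d\nu\le\tfrac14\|f\|^2\qquad(f\in V).\tag{5}$$

**Lemma 5.** Let $\beta^2=\mathbf 1^\top\Sigma^{-1}\mathbf 1$. With $B$ as in the ball case, $cH^{-3}e^B\le\beta^2+p\le Ce^B$.

*Proof.* Let $\delta$ be the $L^2(\nu)$-distance from $x^p$ to the span of $1$ and the $x^q$, $q\in Q$. We have $f_p=x^p-1/p$ and $\min\{u^\top\Sigma u:u\cdot\mathbf 1=t\}=t^2/\beta^2$. So (1) gives
$$\delta^2=\min_t\big(t^2/\beta^2+(t-1)^2/p\big)=(\beta^2+p)^{-1}.$$
By Müntz's distance formula [12], the corresponding squared distance in $L^2((0,y),dx)$ equals
$$\frac{y^{2p+1}}{2p+1}\Big(\frac p{p+1}\Big)^2e^{-B}.$$
By (5), $c\int_0^1f^2dx\le\|f\|^2\le C\int_0^bf^2dx$ on $V$. Take $y=1$ and $y=b$. ∎

## 4. Gaussian approximation of the power sums

We first combine Lindeberg's replacement method with de la Vallée Poussin kernels. This avoids losses exponential in $D$, which we cannot afford when $D\gg\log n$.

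**Lemma 6.** Let $\xi,\xi_1,\dots,\xi_n$ be i.i.d. centered vectors in $\mathbb R^D$ with identity covariance and characteristic function $\varphi$. Suppose that $n\ge2$, $R\ge7D$, and
$$|\varphi(\theta/\sqrt n)|^{n-1}\le(R/|\theta|)^{20D}\qquad(\theta\ne0).\tag{6}$$
Then, for $0<\eta\le1$,
$$d_{TV}\Big(n^{-1/2}\sum_j\xi_j,\;G\Big)\le CR^{11}n^{-\eta/2}\,\mathbb E|\xi|^{2+\eta}.$$

*Proof.* Let $\mu$ be the law of $n^{-1/2}$ times a sum of $n-1$ independent vectors, each distributed as $\xi$ or as $G$. Then $\int|w|\,d\mu\le\sqrt D$. Since $e^{-|\theta|^2/4}\le(40D/|\theta|^2)^{10D}$, we also have $|\hat\mu(\theta)|\le(R/|\theta|)^{20D}$. We identify $\mu$ with its density.

For $\lambda\ge R^2$ put
$$k_\lambda(w)=\prod_{i=1}^D\frac{\cos(\lambda w_i)-\cos((2D+1)\lambda w_i)}{2\pi D\lambda w_i^2}.$$
Its Fourier transform takes values in $[0,1]$, equals $1$ on $[-\lambda,\lambda]^D$, and vanishes outside $[-3D\lambda,3D\lambda]^D$. Each factor is a difference of two multiples of Fejér kernels and has $L^1$-norm at most $1+1/D$. Thus $\|k_\lambda\|_1\le e$, and the mass of $|k_\lambda|$ outside $[-y,y]^D$ is at most $2/y$.

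Fourier inversion gives
$$\|\mu-\mu*k_\lambda\|_\infty\le\lambda^D(R/\lambda)^{20D}\le\lambda^{-9D}.$$
Use this bound on $[-2\lambda^4,2\lambda^4]^D$. Outside that cube use Markov's inequality for $\mu$ and the tail bound for $k_\lambda$. We get
$$\|\mu-\mu*k_\lambda\|_1\le C\sqrt D\,\lambda^{-4}.$$

Let $E$ be a Borel set and $F(y)=\mu(E-y)$. With $\lambda_j=2^jR^2$, expand
$$\mu=\mu*k_{\lambda_0}+\sum_{j\ge0}\mu*(k_{\lambda_{j+1}}-k_{\lambda_j}).$$
For a bounded function with spectrum in $[-3D\lambda,3D\lambda]^D$, Bernstein's inequality says that differentiation in a unit direction multiplies the supremum norm by at most $3D^{3/2}\lambda$. Applying this termwise shows that $F\in C^3$, with second and third directional derivatives bounded by $CR^{11}$.

The second-order Taylor remainder of $F$ at $0$ is therefore at most $CR^{11}|y|^{2+\eta}$. The vectors $\xi$ and $G$ have the same first two moments, and $\mathbb E|G|^{2+\eta}\le CD^{1+\eta/2}\le C\,\mathbb E|\xi|^{2+\eta}$. Hence replacing one summand by a Gaussian changes the probability of $E$ by at most $CR^{11}n^{-1-\eta/2}\mathbb E|\xi|^{2+\eta}$. Sum over the $n$ replacements. ∎

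In the rest of this section and in Section 5, assume
$$A\le(1-\varepsilon)\ell,\qquad H\le c_0\ell,\qquad n\ge n_0,\tag{7}$$
with $c_0$ small and $n_0$ large. Fix $\sigma=\varepsilon/4$, so that $A_\sigma\le(1-\varepsilon/2)\ell$.

**Lemma 7.** The vector $\xi=\phi(X)$ satisfies (6) with $R=e^{CH}$.

*Proof.* Let $f\in V_0$ with $\|f\|=1$, and put $\varphi_f(t)=\mathbb Ee^{itf(X)}$ for $t>0$.

*Step 1: a point where $f$ is steep.* Put $x_*=e^{-A_\sigma-C_1H}$, with $C_1=C_1(p,\varepsilon)$ large. By (3) and (5), every element of $V$ has at least half of its squared norm on $[x_*,b]$. Apply this to $f-f(b)$, whose norm is at least $1$.

Let $\gamma$ be the maximum of $x^{3/2}|f'(x)|$ on $[x_*,b]$, attained at $x_0$. Then $|f(x)-f(b)|\le2\gamma x^{-1/2}$ on this interval, so
$$\tfrac12\le4\kappa\gamma^2\log(b/x_*)\le C\gamma^2H^2.$$
Thus $|f'(x_0)|\ge cH^{-1}x_0^{-3/2}$.

*Step 2: moderate frequencies.* By (4) with $k=2$, there is an interval $J=[(1-e^{-CH})x_0,x_0]$ on which $f'/f'(x_0)\in[\frac12,2]$. The density of $\nu$ on $J$ is at least $e^{-CH}$. So the law of $f(X)$ dominates a multiple of the uniform law on $f(J)$, of mass at least $e^{-CH}x_0$. The interval $f(J)$ has length at least $e^{-CH}x_0^{-1/2}$. Since $1-|\sin u/u|\ge c\min(1,u^2)$,
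$$|\varphi_f(t)|\le\exp\big(-e^{-CH}\min(t^2,x_*)\big).\tag{8}$$

*Step 3: very large frequencies.* We use the Turán–Nazarov inequality [14]. If $g(u)=\sum_{j=1}^Dc_je^{\lambda_ju}$, $I$ is an interval and $E\subset I$ has positive measure, then
$$\sup_I|g|\le e^{|I|\max_j|\Re\lambda_j|}\,(C|I|/|E|)^{D-1}\sup_E|g|,$$
where $C$ is absolute.

Put $\alpha=8pH^2$, let $t\ge n^\alpha$, and set $\lambda=t^{1/\alpha}\ge n$. Take
$$g(u)=e^uf'(e^u),\qquad I=[-\log\lambda,\log\lambda],\qquad E=\{u\in I:|g(u)|\le t^{-1/2}\}.$$
By Step 1 and (7), $\log x_0\in I$ and $|g(\log x_0)|\ge1/\lambda$. If $|E|\ge1/\lambda$, the inequality would give $\lambda^{-1}\le\lambda^{2pH+2D-2-4pH^2}$, which is false. So $|E|<1/\lambda$. The density $\omega(u)=\kappa\exp(u-e^{pu})$ of $\log X$ is bounded, and hence $\mathbb P(\log X\notin I\setminus E)\le C/\lambda$.

A nonzero real exponential sum with $k$ terms has fewer than $k$ real zeros. Apply this to $g\pm t^{-1/2}$ and to $\omega\cdot(g/\omega)'=g'-g+pe^{pu}g$. It follows that $I\setminus E$ is a union of at most $CD$ intervals on which $\omega/g$ is monotone. On each of them, integration by parts bounds $|\int e^{itf(e^u)}\omega(u)\,du|$ by $4t^{-1}\sup|\omega/g|\le Ct^{-1/2}$. Therefore
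$$|\varphi_f(t)|\le C/\lambda+CDt^{-1/2}\le t^{-1/(2\alpha)}\qquad(t\ge n^\alpha).\tag{9}$$

*Step 4: conclusion.* Take $f=\theta\cdot\phi/|\theta|$ and $t=|\theta|/\sqrt n$. Note that $nx_*\ge n^{\varepsilon/2}e^{-C_1H}$ and $D\alpha=O(\ell^4)$.

- If $t^2\le x_*$, then (8) gives $|\varphi_f(t)|^{n-1}\le\exp(-e^{-CH}|\theta|^2)$. This implies (6) with $R=e^{C'H}$.
- If $t^2\ge x_*$ and $t\le n^\alpha$, then (8) gives $|\varphi_f(t)|^{n-1}\le\exp(-n^{\varepsilon/4})\le|\theta|^{-20D}$.
- If $t\ge n^\alpha$, then $|\theta|\le t^2$, and (9) gives $|\varphi_f(t)|^{n-1}\le t^{-40D}\le|\theta|^{-20D}$. ∎

Since $|\phi(x)|$ is the maximum of $|f(x)|$ over unit vectors $f\in V_0$, it satisfies the bounds (3) and (4) with $k=0$. Take $\eta=\varepsilon(1-\varepsilon/4)<4\sigma$. Bounding $|\phi|^2$ by (3) and $|\phi|^\eta$ by (4) gives
$$\mathbb E|\phi(X)|^{2+\eta}\le e^{CH+2\sigma A_\sigma}\le e^{CH}n^{\eta/2-\varepsilon^2/8}.$$
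Using (3) with $\sigma=\frac14$ instead gives $\mathbb E|\phi(X)|^3\le e^{CH+A}$. Lemmas 6 and 7 now yield
$$d_{TV}(W,G)\le e^{CH}\min\big(n^{-\varepsilon^2/8},\,e^An^{-1/2}\big).\tag{10}$$

## 5. From power sums to norms: proof of (i), (iii) and (iv)

The error in the delta method is a holomorphic function of the exponent. Lemma 4 therefore controls it without any lower bound on the eigenvalues of $\Sigma$.

**Interpolation.** Let $\mathcal D=\mathcal D_{H^{-2}}$ and $v(z)=\mathbb E[\phi(X)X^z]/m(z)\in\mathbb C^D$. This function is holomorphic for $\Re z>-1$, and $v(0)=0$. Dot products below are bilinear. For $q\in Q\cup\{p\}$,
$$x^q/m(q)-1=v(q)\cdot\phi(x),\qquad M(q)=1+v(q)\cdot W/\sqrt n.$$
These $D$ vectors $v(q)$ form a basis of $\mathbb R^D$.

By Bessel's inequality, $|v(z)|^2\le m(2\Re z)/|m(z)|^2$. For $z\in\mathcal D$ put $\zeta=(z+1)/p$, so that $\Re\zeta\ge1/(2p)$ and $|\zeta|\le CH$. Stirling's formula gives
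$$\log|\Gamma(\zeta)|\ge\Re\zeta\log|\zeta|-CH,$$
$$m(2\Re z)\le CH^2\,\Gamma(1+2\Re\zeta)\le\exp(2\Re\zeta\log|\zeta|+CH).$$
Since $|z|\ge\frac14$ on $\partial\mathcal D$, the maximum principle gives
$$|v(z)|+|v(z)/z|\le e^{CH}\qquad(z\in\mathcal D).\tag{11}$$

Let $F$ be holomorphic near $\mathcal D$ with $F(0)=0$. Let $h\in\mathbb C^D$ solve $v(q)\cdot h=F(q)$ for all $q\in Q\cup\{p\}$. We claim that
$$|h|\le e^{CH}\sup_{\mathcal D}|F|.\tag{12}$$
Write a real unit vector as $\theta=\sum c_qv(q)$, so that $\theta\cdot h=\sum c_qF(q)$. Apply Lemma 4 to the unit-norm function $\sum c_q(x^q/m(q)-1)$ and to the holomorphic function $mF$. By (2), $|a^{-z}m(z)|\le\mathbb E(X/a)^{\Re z}\le e^{CH}$ on $\mathcal D$. This proves (12).

**The nonlinear map.** For $z\in\mathcal D$ and $w\in\mathbb C^D$ with $|w|\le e^{-CH}\sqrt n$, define
$$\Psi_w(z)=\sqrt n\Big[\exp\Big(\frac1z\log\Big(1+\frac{v(z)\cdot w}{\sqrt n}\Big)-\frac1p\log\Big(1+\frac{v(p)\cdot w}{\sqrt n}\Big)\Big)-1\Big].$$
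By (11) this is holomorphic in $(z,w)$, and
$$\Psi_w(z)=\Big(\frac{v(z)}z-\frac{v(p)}p\Big)\cdot w+\mathcal R_w(z),\qquad|\mathcal R_w(z)|\le\frac{e^{CH}|w|^2}{\sqrt n},\qquad\mathcal R_w(p)=0.$$
Let $h(w)$ be the vector in (12) for $F(z)=z\mathcal R_w(z)$. It is holomorphic in $w$ and real for real $w$. For some $\gamma=e^{CH}/\sqrt n$ we have $|h(w)|\le\gamma|w|^2$ whenever $|w|\le1/\gamma$.

Let $L$ be the matrix with rows $v(q)/q-v(p)/p$, $q\in Q$. By (1), $LL^\top=\Sigma$. Put $\Theta(w)=w+h(w)$ on the real ball $\Omega=\{|w|\le1/(8\gamma)\}$, and $\Theta(w)=w$ elsewhere. By construction,
$$T^\circ:=\sqrt n(Y^\circ-\mathbf 1)=(\Psi_W(q))_{q\in Q}=L\Theta(W)\qquad\text{on }\{W\in\Omega\}.$$
Each of $W$ and $G$ leaves $\Omega$ with probability at most $8\gamma\sqrt D$.

Cauchy's estimate gives $\|h'(w)\|_{op}\le4\gamma|w|\le\frac12$ on $\Omega$, so $\Theta$ is injective there. Let $g_D$ be the density of $G$. On $\Omega$,
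$$\frac{g_D(\Theta w)\det\Theta'(w)}{g_D(w)}\ge e^{-2\gamma|w|^3}(1-4\gamma|w|)^D\ge1-2\gamma|w|^3-4D\gamma|w|.$$
A change of variables gives
$$1-d_{TV}(\Theta(G),G)\ge\int_\Omega\min\{g_D(w),\,g_D(\Theta w)\det\Theta'(w)\}\,dw\ge1-CD^{3/2}\gamma.$$
Together with (10), this proves
$$d_{TV}(T^\circ,N)\le e^{CH}\min\big(n^{-\varepsilon^2/8},\,e^An^{-1/2}\big).\tag{13}$$

**The radius.** In the cone case $T=T^\circ$. In the ball case $T=\rho T^\circ-\sqrt n(1-\rho)\mathbf 1$, and $\mathbb E(1-\rho)\le1/n$. For fixed $\rho$ we have $d_{TV}(\rho N,N)\le1-\rho^d$. Taking $N$ independent of $\rho$, we get
$$d_{TV}\big(T,\,N-\sqrt n(1-\rho)\mathbf 1\big)\le d_{TV}(T^\circ,N)+d/n.$$
The density $(1-x/n)_+^{n-1}$ of $n(1-\rho)$ is within $C/n$ of $e^{-x}$ in $L^1(0,\infty)$. This proves (iv) for small $c_0$.

Next, $d_{TV}(N+t\mathbf 1,N)\le|t|\beta$. Lemma 5 therefore gives
$$\Delta_n(Q)\le d_{TV}(T^\circ,N)+d/n+Ce^{B/2}/\sqrt n.$$
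With (13), this proves (i). It also proves (iii) whenever (7) holds with $\varepsilon=\frac12$. If (7) fails for $\varepsilon=\frac12$, the bound in (iii) is at least $1$ once $C_p$ is large. ∎

## 6. Failure of the Gaussian approximation: proof of (ii)

All estimates in this section are uniform in $Q$. Removing exponents cannot increase $\Delta_n$, so it suffices to find a subset of $Q$ for which $\Delta_n=1-o(1)$.

### 6.1. Two direct obstructions

**Lemma 8.** We have $\Delta_n(Q)=1-o(1)$ if $\max Q\ge4p\ell$. The same holds if $B\ge(1+\varepsilon)\ell$ and $H\le\ell^2$.

*Proof.* Let $q\in Q$ with $q\ge4p\ell$. By Stirling's formula, $m(2q)/m(q)^2=4^{q/p}q^{O(1)}$. So $\Sigma_{qq}\ge e^{q/p}\ge n^4$ for large $n$. On the other hand, $\|Z\|_q\le1$ and $p^{1/p}m(q)^{1/q}\ge1$, so $|T_q|\le n^{3/2}$. This proves the first claim.

For the second claim we are in the ball case. By Lemma 5 there is a vector $u$ with $u\cdot\mathbf 1=1$ and $\operatorname{Var}(u\cdot N)=\beta^{-2}\le C\ell^6n^{-1-\varepsilon}$. With $t=n^{-1/2-\varepsilon/4}$, we have $\mathbb P(|u\cdot N|\le t)\to1$.

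However, $u\cdot T=\sqrt n(\rho\,u\cdot Y^\circ-1)$. Given $Y^\circ$, the event $|u\cdot T|\le t$ confines $\log\rho$ to an interval of length at most $3t/\sqrt n$. The density of $\log\rho$ is at most $n$, so this event has probability at most $3n^{-\varepsilon/4}$. ∎

### 6.2. Gram determinants

Put $b_1=(2\ell)^{1/p}$ and $I=[1/(n\ell),b_1]$. Then $n\nu(I^c)\to0$, so all the $X_j$ lie in $I$ with probability $1-o(1)$.

For a set $P\subset[1,\infty)$ with $k$ elements and a measure $\mu$, define
$$\mathcal G(\mu)=\det\Big(\int x^{q+q'}d\mu\Big)_{q,q'\in P\cup\{0\}},\qquad\vartheta=\frac{\mathcal G(\nu|_I)}{\mathcal G(\nu)},\qquad S=\sum_{q\in P\cup\{0\}}s_q.$$

**Lemma 9.**

**(a)** We have $\vartheta\le\big(e^2(4\ell^2/S)^{1/p}\big)^S$.

**(b)** If $\sum_{q\in P}2/s_q\ge(1+\varepsilon)\ell$ and $n$ is large, then $\vartheta\le e^{-c\ell^{1.8}}$.

*Proof.* List the numbers $s_q$, $q\in P\cup\{0\}$, as $t_0,\dots,t_k$. Let $\mathcal V\subset L^2(\mathbb R)$ be the complex span of the functions $e^{-t_ju}1_{u>0}$. Write $\hat g(z)=\int e^{-zu}g(u)\,du$.

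**(a)** Let $e_0,\dots,e_k$ be an orthonormal basis of $\operatorname{span}\{x^q:q\in P\cup\{0\}\}$ in $L^2(0,1)$. We claim that
$$\sum_j\int_0^1x^pe_j(x)^2dx\le2\sqrt S.\tag{14}$$
The functions $g_j(u)=e^{-u/2}e_j(e^{-u})1_{u>0}$ form an orthonormal basis of $\mathcal V$. The sum $\sum_j|\hat g_j(iy)|^2$ does not depend on the basis. Computing it in the Takenaka–Malmquist basis, whose transforms are $\frac{\sqrt{2t_j}}{z+t_j}\prod_{i<j}\frac{z-t_i}{z+t_i}$, gives
$$\sum_j|\hat g_j(iy)|^2=\sum_j\frac{2t_j}{t_j^2+y^2}\le\frac{2S}{y^2}.$$
Split $g_j=g_j^{\rm lo}+g_j^{\rm hi}$ at frequency $|y|=\sqrt S$. Then $\sum_j\|g_j^{\rm hi}\|_2^2\le2\sqrt S/\pi$. By Bessel's inequality, $\sum_j|g_j^{\rm lo}(u)|^2\le\sqrt S/\pi$ for every $u$. Hence $\sum_j\int_0^\infty e^{-pu}g_j^2\,du\le6\sqrt S/\pi$, which gives (14).

Let $\mathcal G_1=\mathcal G(dx|_{(0,1)})$. By monotonicity and scaling, $\mathcal G(\nu|_I)\le\kappa^{k+1}b_1^{2S}\mathcal G_1$. Now let $y^p=\sqrt S$, and choose the $e_j$ to diagonalize the form $\int_0^1f^2e^{-y^px^p}dx$. Jensen's inequality and (14) give
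$$\mathcal G(\nu)\ge\mathcal G(\nu|_{(0,y)})=\kappa^{k+1}y^{2S}\mathcal G_1\prod_j\int_0^1e_j^2e^{-y^px^p}dx\ge\kappa^{k+1}y^{2S}\mathcal G_1e^{-2S}.$$
Dividing proves (a).

**(b)** We construct many functions in the span whose mass lies almost entirely outside $I$. Let $u_1=\log(b_1n\ell)=\ell+O(\log\ell)$. Fix $\omega_0>0$ with $(1+\varepsilon)/(1+6\omega_0)^2\ge1+\frac34\varepsilon$. Consider the unit vectors
$$\psi(u)=(\pi\ell)^{-1/4}e^{i\omega u}e^{-(u-u_0)^2/(2\ell)},$$
where
$$u_0\in[(1+\tfrac\varepsilon4)\ell,(1+\tfrac\varepsilon2)\ell]\cap\ell^{0.6}\mathbb Z,\qquad\omega\in[0,\omega_0]\cap\ell^{-0.4}\mathbb Z.$$
Their number is of order $\ell^{0.8}$. Distinct ones have inner product of modulus at most $e^{-\ell^{0.2}/4}$, so their Gram matrix is the identity plus $o(1)$ in operator norm. Each satisfies $\|\psi1_{u<u_1}\|_2\le n^{-c}$.

We show that each $\psi$ is within $n^{-c}$ of $\mathcal V$. Let $\mathcal B(z)=\prod_j\frac{z-t_j}{z+t_j}$. The orthogonal complement of $\mathcal V$ in $L^2(0,\infty)$ consists of the functions whose transform lies in $\mathcal B\mathcal H^2$. Define $\chi$ by $\hat\chi=\hat\psi/\mathcal B$ on the imaginary axis. Then
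$$\operatorname{dist}(\psi,\mathcal V)^2=\|\psi1_{u<0}\|_2^2+\|\chi1_{u>0}\|_2^2.$$
The function $1/\mathcal B$ is holomorphic and bounded by $1$ in the left half-plane. For $0<\tau\le\omega_0$ and $|y|\le2\omega_0$, using $t_j\ge\frac12$,
$$|\mathcal B(-\tau+iy)|^{-2}=\prod_j\Big(1-\frac{4\tau t_j}{(t_j+\tau)^2+y^2}\Big)\le e^{-2\tau(1+3\varepsilon/4)\ell}.$$
Also,
$$|\hat\psi(-\tau+iy)|^2=2\sqrt{\pi\ell}\,\exp\big(2\tau u_0+\tau^2\ell-\ell(y-\omega)^2\big).$$
Shifting the contour and applying Plancherel's theorem gives
$$\|\chi1_{u>0}\|_2^2\le\|e^{\tau u}\chi\|_2^2\le e^{2\tau u_0+\tau^2\ell}\big(e^{-2\tau(1+3\varepsilon/4)\ell}+2e^{-\omega_0^2\ell}\big).$$
This is at most $n^{-c}$ for a small fixed $\tau$, as required.

The projections of the $\psi$ onto $\mathcal V$ therefore span a space of dimension at least $c\ell^{0.8}$ on which $\|g1_{u<u_1}\|_2\le n^{-c}\|g\|_2$. Substitute $x=b_1e^{-u}$ and $g(u)=\sqrt x\,f(x)$. The corresponding Müntz polynomials $f$ satisfy
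$$\int_I|f|^2d\nu\le\kappa\|g1_{u<u_1}\|_2^2,\qquad\int|f|^2d\nu\ge\frac\kappa e\|g1_{u>u_1}\|_2^2.$$
Now $\vartheta$ is the product of the eigenvalues of the form $\int_I|f|^2d\nu$ relative to $\int|f|^2d\nu$. All of them are at most $1$. By the min–max principle, at least $c\ell^{0.8}$ of them are at most $n^{-c}$. ∎

### 6.3. The norms lie in a set of small volume

**Proposition 10.** There is $K=K(p)\ge1$ with the following property. Suppose that $\max Q\le4p\ell$, that $d\le\ell^{1.7}$, and that one of the following holds:

- **(a)** $\sum_{q\in Q}q\ge K\ell^2$;
- **(b)** $\max Q\le\ell^{0.6}$ and $A\ge(1+\varepsilon)\ell$.

Then $\Delta_n(Q)=1-o(1)$.

*Proof.* For large $n$ we have $H\le\ell^2$, so by Lemma 8 we may assume $B\le2\ell$. Let $P=Q$ in the ball case and $P=Q\cup\{p\}$ in the cone case. Put $k=|P|$.

*An ellipsoid.* Let $\Sigma'$ be the covariance matrix of $(f_q(X))_{q\in P}$, and let $\Sigma''$ be its covariance matrix conditional on $X\in I$. A covariance determinant is the Gram determinant of the functions together with the constant $1$. Hence
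$$\det\Sigma''=\nu(I)^{-k-1}\vartheta\det\Sigma'\le2\vartheta\det\Sigma'.$$
Condition on all the $X_j$ lying in $I$ and apply Markov's inequality. With probability $1-o(1)$, the vector $y=((M(q)-1)/q)_{q\in P}$ lies in the ellipsoid
$$(y-y_0)^\top(\Sigma'')^{-1}(y-y_0)\le k\ell/n,$$
where $y_0$ is its conditional mean. This ellipsoid has volume at most $(C\ell/n)^{k/2}(\vartheta\det\Sigma')^{1/2}$.

*Taking roots.* The map $y\mapsto\widetilde Y=(M(q)^{1/q})_{q\in P}$ has Jacobian $\prod_qM(q)^{1/q-1}$. The constants $c_1,C_2$ in this step depend only on $p$.

Since $\operatorname{Var}M(q)\le e^{Cq}/n$, with probability $1-o(1)$ we have $M(q)\ge\frac12$ for all $q\in P$ with $q\le c_1\ell$. Also $\max_jX_j^p\ge\ell/2$ with probability $1-o(1)$. On that event, for $c_1\ell\le q\le4p\ell$,
$$M(q)\ge\frac{(\ell/2)^{q/p}}{n\,(Cq)^{q/p}}\ge e^{-C_2q},$$
where we take $C_2\ge1$. So, with probability $1-o(1)$, the Jacobian is at most $e^{C_2S}$ in case (a) and at most $2^k$ in case (b).

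Choose $K$ so that $e^{C_2+1}(4/K)^{1/(2p)}\le e^{-1}$. Let $\mathcal S$ be the image of the part of the ellipsoid on which the Jacobian bound holds. Lemma 9 and $k\log\ell=o(\ell^{1.8})$ give, in both cases,
$$\mathbb P(\widetilde Y\in\mathcal S)=1-o(1),\qquad\operatorname{vol}_k\mathcal S\le e^{-c\ell^{1.8}}n^{-k/2}\sqrt{\det\Sigma'}.$$

*The ball case.* A Gamma$(n/p)$ variable has the law of $U^{p/n}$ times an independent Gamma$(n/p+1)$ variable. Therefore $\widetilde Y=M(p)^{1/p}Y^\circ$ has the law of $\tau Y$, where $\tau$ is independent of $Y$ and tends to $1$ in probability. By (1) and Lemma 5,
$$\det\Sigma'=(1+\beta^2/p)\det\Sigma\le Cn^2\det\Sigma.$$

*The cone case.* Here $\widetilde Y=(\tau Y,\tau)$, where $\tau=M(p)^{1/p}$ is independent of $Y$. By (1), $\det\Sigma'=\det\Sigma/p$. The variable $\tau$ tends to $1$ in probability, and its density on $[\frac12,2]$ is at most $C\sqrt n$. By Markov's inequality, with probability $1-o(1)$ the slice $\{x:(x,\tau)\in\mathcal S\}$ has $d$-dimensional volume at most $n\operatorname{vol}_k\mathcal S$.

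*Conclusion.* In both cases Fubini's theorem provides a number $\tau_0\in[\frac12,2]$ and a set $\mathcal S'\subset\mathbb R^d$ such that
$$\mathbb P(\tau_0Y\in\mathcal S')=1-o(1),\qquad\operatorname{vol}_d\mathcal S'\le Cn\,e^{-c\ell^{1.8}}n^{-d/2}\sqrt{\det\Sigma}.$$
Since $d\le\ell^{1.7}$, the vector $T$ lies with probability $1-o(1)$ in a set of volume $o(\sqrt{\det\Sigma})$. The density of $N$ is at most $(\det\Sigma)^{-1/2}$, so $N$ lies in that set with probability $o(1)$. ∎

### 6.4. End of the proof

By Lemma 8 we may assume $\max Q<4p\ell$. Let $Q_1=Q\cap[1,\ell^{0.6}]$.

If $A(Q_1)\ge(1+\varepsilon/2)\ell$, choose a subset of $Q_1$ with $(1+\varepsilon/2)\ell\le A\le2\ell$. It has $O(\ell^{1.6})$ elements, so Proposition 10(b) applies with $\varepsilon/2$ in place of $\varepsilon$.

Otherwise $|Q_1|=O(\ell^{1.6})$. If $\sum_{q\in Q}q\ge K\ell^2$, choose a subset of $Q$ whose sum lies in $[K\ell^2,2K\ell^2]$. It has $O(\ell^{1.6})$ elements, so Proposition 10(a) applies.

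In the remaining case $H<(4p+\sqrt K)\ell$, and for large $n$
$$A\le A(Q_1)+2\ell^{-1.2}\sum_{q\in Q}q<(1+\varepsilon)\ell.$$
Take $C_p\ge4p+\sqrt K$. The hypothesis of (ii) then forces $B\ge(1+\varepsilon)\ell$, and Lemma 8 applies. This completes the proof of Theorem 1. ∎

## 7. The corollaries and the cube

Note that $\sum_{q\in Q}1/q\le A$.

*Proof of Corollary 2.* If $A\le\ell$, then $\sum q\le(\max Q)^2A=o(\ell^2)$, so $H=o(\ell)$. Apply (i) and (ii). ∎

*Proof of Corollary 3.* Take any $\lceil c\ell^{3/2}\rceil$ exponents in $[\sqrt\ell,2\sqrt\ell]$. For large $n$ we have $A+B\le Cc\ell$ and $H\le2\sqrt c\,\ell$, so (i) applies if $c$ is small.

Conversely, the Cauchy–Schwarz inequality gives $d^2\le\sum q\cdot\sum1/q\le H^2A$. If $d\ge2C_p\ell^{3/2}$, then $A\ge2\ell$ or $H\ge C_p\ell$, and (ii) applies. ∎

**The cube.** Let $Z$ be uniform on $[-1,1]^n$. Then $\nu$ is uniform on $(0,1)$, $m(z)=1/(z+1)$, $Y_q=M(q)^{1/q}$ and $\Sigma_{qq'}=1/(q+q'+1)$. Set $B=0$.

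Sections 3–5 apply with the following simplifications.

- Delete the exponent $p$ from $\Lambda$. Delete Lemma 5 and all terms involving $x^p$, $v(p)$ or $\rho$.
- Take $D=d$, $a=b=1$, $r=2H$ and $\alpha=8H^2$.
- In Step 3 of Lemma 7, use $I=[-\log\lambda,0]$ and $\omega(u)=e^u$.
- Deduce (11) from $|v(z)|^2\le|z+1|^2/(2\Re z+1)$.

This gives (i) and (iii). Lemma 9(b) and Proposition 10(b) hold with $b_1=1$, $P=Q$, $\widetilde Y=Y$ and $\Sigma'=\Sigma$. The first case of Section 6.4 then gives $\Delta_n\to1$ whenever $A\ge(1+\varepsilon)\ell$ and $\max Q\le\ell^{0.6}$. Hence Corollary 2 holds for the cube.
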